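\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tn}[1]{{|\!|\!|}#1{|\!|\!|}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{A short proof of the structural stability of supersonic spiral flows
for the Euler--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhang proved that supersonic spiral flows with large angular velocity
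for the steady Euler--Poisson system are structurally stable under cylindrical
and under axisymmetric perturbations. We give short proofs of their three
theorems, with the same regularity and estimates. For cylindrical flows, the
Euler equations have an explicit symmetrizer with the radius as time, and the
Poisson solution operator is small on a thin annulus. One Picard iteration then
yields the solution, with or without vorticity. The argument applies to every
$\gamma>1$ and does not require the angular velocity itself to be supersonic,
so it covers a case that they left open. For axisymmetric flows, a reflection
reduces the problem to the inverse function theorem and a transport estimate.
\end{abstract}

\section{Introduction and main results}

We study smooth steady flows of a charged polytropic gas between two coaxial
cylinders. In cylindrical coordinates the flow region is
$\{r_0<r<r_1,\ \theta\in\T_{2\pi},\ -1<z<1\}$, where
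$\T_L=\mathbb R/L\mathbb Z$. For smooth flows without vacuum, the steady
Euler--Poisson system reads
\begin{equation}\label{EP}
\begin{cases}
\operatorname{div}(\rho\mathbf u)=0,\\
\rho(\mathbf u\cdot\nabla)\mathbf u+\nabla P=\rho\nabla\Phi,\\
\mathbf u\cdot\nabla S=0,\\
\Delta\Phi=\rho-b.
\end{cases}
\end{equation}
The unknowns are the velocity
$\mathbf u=U_1\mathbf e_r+U_2\mathbf e_\theta+U_3\mathbf e_z$, the density
$\rho$, the entropy $S$ and the electric potential $\Phi$. The ion density $b$
is given. The pressure is $P=e^S\rho^\gamma$ with $\gamma>1$, and the sound
speed is $c=\sqrt{\gamma P/\rho}$. The Bernoulli function
$K=\frac12|\mathbf u|^2+\frac{c^2}{\gamma-1}-\Phi$ may replace $\rho$ as an
unknown, since
\begin{equation}\label{rho}
\rho=\Big(\frac{\gamma-1}{\gamma e^S}
\big(K+\Phi-\tfrac12|\mathbf u|^2\big)\Big)^{\frac1{\gamma-1}}.
\end{equation}
The momentum equation is equivalent to Crocco's relation
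\begin{equation}\label{crocco}
\mathbf u\times\operatorname{curl}\mathbf u=\nabla K-\Theta\nabla S,
\qquad \Theta=\frac{e^S\rho^{\gamma-1}}{\gamma-1}.
\end{equation}
In particular, solutions of \eqref{EP} satisfy $\mathbf u\cdot\nabla K=0$.

Subsonic solutions of \eqref{EP} in nozzles were constructed in \cite{BDX,BW}.
For supersonic flows in a flat nozzle, Bae, Duan, Xiao and Xie \cite{BDXX}
reduced the problem to a second order hyperbolic--elliptic system and estimated
it with a multiplier. Other geometries were treated along these lines in
\cite{BP,XZ}. Spiral flows go back to Courant and Friedrichs
\cite[Section 104]{CF}. Their stability was studied for transonic Euler flows
in \cite{WXY,WY}, and for subsonic and transonic Euler--Poisson flows in
\cite{WYZ}. The work closest to ours is that of Wang and Zhang \cite{WZ}, who
proved three stability theorems for supersonic spiral solutions of \eqref{EP}.
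Our purpose is to prove these theorems more simply. No result of \cite{WZ} is
used in the proofs.

\subsection{The background flows}

Let $r_0,b_0,\rho_0,U_{1,0}>0$ and $U_{2,0},S_0,E_0\in\mathbb R$ satisfy
\begin{equation}\label{hyp}
U_{1,0}^2<\gamma e^{S_0}\rho_0^{\gamma-1}<U_{1,0}^2+U_{2,0}^2 .
\end{equation}
For $b=b_0$, a solution of \eqref{EP} depending only on $r$ is given by
\[
\bar U_1=\frac{r_0\rho_0U_{1,0}}{r\bar\rho},\qquad
\bar U_2=\frac{r_0U_{2,0}}r,\qquad \bar U_3=0,\qquad \bar S=S_0,
\]
where
\[
\bar\rho'=\bar\rho\,
\frac{\bar U_1^2+\bar U_2^2+r\bar\Phi'}{r(\bar c^2-\bar U_1^2)},\qquad
(r\bar\Phi')'=r(\bar\rho-b_0),\qquad
(\bar\rho,\bar\Phi,\bar\Phi')(r_0)=(\rho_0,0,E_0).
\]
Its Bernoulli function is a constant $K_0$. By \eqref{hyp} and local ODE
theory, there are radii $r_*>r_0$ such that this solution is smooth on
$[r_0,r_*]$ and
\begin{equation}\label{bg}
\bar\rho>0,\qquad 0<\bar U_1<\bar c<(\bar U_1^2+\bar U_2^2)^{1/2}
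\qquad\text{on }[r_0,r_*].
\end{equation}
We fix any such $r_*$ and always take $r_1\in(r_0,r_*]$. A constant
\emph{depends on the background} if it depends on
$(\gamma,b_0,\rho_0,U_{1,0},U_{2,0},S_0,E_0,r_0,r_*)$.

\subsection{Cylindrical supersonic spiral flows}

A flow is cylindrical if $U_3=0$ and it is independent of $z$. Put
$\Omega=(r_0,r_1)\times\T_{2\pi}$.

\begin{problem}\label{P1}
Find a cylindrical solution $(U_1,U_2,K,S,\Phi)$ of \eqref{EP} with $\rho>0$,
$U_1>0$ and $|\mathbf u|>c$ in $\overline\Omega$, such that
\begin{equation}\label{bc1}
(U_1,U_2,K,S,\p_r\Phi)|_{r=r_0}=(U_{1,en},U_{2,en},K_{en},S_{en},E_{en}),
\qquad \Phi|_{r=r_1}=\Phi_{ex}.
\end{equation}
\end{problem}

The size of the perturbation is $\sigma_p=\omega_1+\omega_2$, where
\begin{align*}
\omega_1&=\|b-b_0\|_{C^2(\overline\Omega)}+\|U_{1,en}-U_{1,0}\|_{C^3}
+\|(U_{2,en},E_{en},\Phi_{ex})-(U_{2,0},E_0,\bar\Phi(r_1))\|_{C^4},\\
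\omega_2&=\|(K_{en},S_{en})-(K_0,S_0)\|_{C^4}.
\end{align*}

\begin{theorem}\label{T1}
There are $\bar r_1\in(r_0,r_*]$ and $\eta_1>0$, depending only on the
background, with the following property. For each $r_1\in(r_0,\bar r_1)$ there
are $\sigma_1^*,C_1^*>0$, depending only on the background and $r_1$, such
that if $\sigma_p\le\sigma_1^*$, then Problem \ref{P1} has exactly one
solution satisfying
\begin{align}
\|(U_1,U_2)-(\bar U_1,\bar U_2)\|_{H^3(\Omega)}
+\|\Phi-\bar\Phi\|_{H^4(\Omega)}&\le C_1^*\sigma_p,\label{est1}\\
\|(K,S)-(K_0,S_0)\|_{H^4(\Omega)}&\le C_1^*\omega_2.\label{est2}
\end{align}
It is also the only solution in
$C^1(\overline\Omega)^4\times C^2(\overline\Omega)$ whose
$C^1(\overline\Omega)$ distance from the background is at most $\eta_1$.
\end{theorem}

By Sobolev embedding, \eqref{est1} and \eqref{est2} also hold with
$C^{1,\alpha}(\overline\Omega)$ and $C^{2,\alpha}(\overline\Omega)$ in place
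of $H^3(\Omega)$ and $H^4(\Omega)$, for each $\alpha\in(0,1)$ and with a
constant that also depends on $\alpha$.

\begin{corollary}\label{C1}
If moreover $(K_{en},S_{en})=(K_0,S_0)$, then $(K,S)\equiv(K_0,S_0)$, and
$(U_1,U_2,\Phi)$ solves the potential flow system
\begin{equation}\label{pot}
\p_r(r\rho U_1)+\p_\theta(\rho U_2)=0,\qquad
\p_r(rU_2)=\p_\theta U_1,\qquad \Delta\Phi=\rho-b,
\end{equation}
where $\rho$ is given by \eqref{rho} with $(K,S)=(K_0,S_0)$. It is the only
solution of \eqref{pot} and \eqref{bc1} that satisfies \eqref{est1}.
\end{corollary}

\begin{remark}
Theorem \ref{T1} and Corollary \ref{C1} contain Theorems 1.5 and 1.3 of
\cite{WZ}: take $r_*=r_0+R_0-\epsilon_0$ in the notation used there. As in
those statements, only the existence of a threshold $\bar r_1$ is asserted,
and we do not compare the thresholds produced by the two proofs. As in
\cite{WZ}, uniqueness holds near the background. The assumptions of \cite{WZ}
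include $\gamma\ge3$, $\rho_0>b_0$, $E_0>0$ and
$\gamma e^{S_0}\rho_0^{\gamma-1}<U_{2,0}^2<2r_0^2\rho_0$. We need only
\eqref{hyp}, so the theorem also covers the backgrounds whose cylindrical
stability was left open in \cite[Remark 1.11]{WZ}.
\end{remark}

\begin{remark}
The proof in \cite{WZ} uses the decomposition of \cite{W}. This leads to a
coupled second order system, which is solved with a Riccati multiplier and a
Galerkin scheme. The vorticity then costs a derivative, which is recovered by
two nested iterations. We keep the Euler equations as one first order system
for velocity, pressure and entropy. No derivative is lost, and no coupled
linear problem has to be solved.

The ingredients have the following origins. The symmetrizer \eqref{sym}
expresses the classical fact that a plane supersonic flow is hyperbolic in
every noncharacteristic direction \cite{CF}. Bounding iterates in a high norm
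and contracting in a low norm is the standard method of \cite{K,M}. For inward
transonic spiral flows without an electric field, Weng and Yang \cite{WY} also
work with the first order system, using a different energy, and recover radial
derivatives from tangential ones. Our proof of \eqref{est2} is a differentiated
form of the stream function argument of \cite{WXY,WZ}. It is needed only after
the solution has been found.
\end{remark}

\subsection{Axisymmetric supersonic spiral flows}

A flow is axisymmetric if $(U_1,U_2,U_3,K,S,\Phi)$ is independent of $\theta$.
Put $\mathcal N=(r_0,r_1)\times(-1,1)$.

\begin{problem}\label{P2}
Find an axisymmetric solution of \eqref{EP} with $\rho>0$, $U_1>0$ and
$|\mathbf u|>c$ in $\overline{\mathcal N}$, such that $U_3=\p_z\Phi=0$ on
$z=\pm1$ and
\[
(U_2,U_3,K,S,\Phi)|_{r=r_0}=(U_{2,en},U_{3,en},K_{en},S_{en},\Phi_{en}),\qquad
(U_1,\Phi)|_{r=r_1}=(U_{1,ex},\Phi_{ex}).
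\]
\end{problem}

Fix $\alpha\in(0,1)$ and set
\begin{align*}
\sigma_v={}&\|b-b_0\|_{C^{0,\alpha}(\overline{\mathcal N})}
+\|(U_{2,en},K_{en},S_{en})-(U_{2,0},K_0,S_0)\|_{C^{2,\alpha}}\\
&+\|(U_{3,en},\Phi_{en},U_{1,ex},\Phi_{ex})
-(0,0,\bar U_1(r_1),\bar\Phi(r_1))\|_{C^{2,\alpha}} .
\end{align*}

\begin{theorem}\label{T2}
For each $r_1\in(r_0,r_*]$ there are $\sigma_2^*,C_2^*>0$, depending only on
the background, $r_1$ and $\alpha$, with the following property. If
$\sigma_v\le\sigma_2^*$ and
\begin{equation}\label{cd}
U_{3,en}=U_{3,en}''=U_{2,en}'=K_{en}'=S_{en}'=\Phi_{en}'=U_{1,ex}'=\Phi_{ex}'=0
\quad\text{at }z=\pm1,
\end{equation}
then Problem \ref{P2} has exactly one solution satisfying
\begin{equation}\label{est3}
\|(U_1,U_2,U_3,K,S,\Phi)-(\bar U_1,\bar U_2,0,K_0,S_0,\bar\Phi)\|
_{C^{2,\alpha}(\overline{\mathcal N})}\le C_2^*\sigma_v .
\end{equation}
For this solution,
\begin{equation}\label{cs}
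U_3=\p_z^2U_3=\p_zU_1=\p_zU_2=\p_zK=\p_zS=\p_z\Phi=0\quad\text{on }z=\pm1.
\end{equation}
\end{theorem}

\begin{remark}
This contains Theorem 1.9 of \cite{WZ}. We keep the div--curl formulation, the
splitting of the velocity and the reflection used there, as well as the
cancellation in the energy identity, which goes back to \cite{BDX}. There are
two simplifications. Reflecting at the outset makes H\"older estimates for weak
solutions of a system in a domain with corners unnecessary. The inverse
function theorem, applied in two norms, replaces the computation and estimation
of the nonlinear remainders.
\end{remark}

Besides basic functional analysis and ODE theory, we use three classical facts.
\begin{itemize}
\item[(F1)] If $A^0,A^1$ are smooth symmetric matrix functions on
$\overline\Omega$ and $A^0>0$, then $A^0w_r+A^1w_\theta=f$, $w(r_0)=w_0$ has a
smooth solution on $\overline\Omega$ for all smooth $f$ and $w_0$
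(\cite{F}, \cite[Chapter 16]{T}).
\item[(F2)] Consider $\p_r(a_1(r)\varphi_r)+a_2(r)\varphi_{yy}=f$ on
$[r_0,r_1]\times\T_L$, with $a_1,a_2$ smooth and positive. Prescribe $\varphi$
on one boundary circle, and $\varphi$ or $\varphi_r$ on the other. Let $k\ge0$
be an integer. If $f$, the Dirichlet data and the Neumann data lie in $H^k$,
$H^{k+3/2}$ and $H^{k+1/2}$, there is a unique solution in $H^{k+2}$. If they
lie in $C^{k,\alpha}$, $C^{k+2,\alpha}$ and $C^{k+1,\alpha}$, there is a unique
solution in $C^{k+2,\alpha}$. Both solution operators are bounded
(\cite[Chapter 2]{LM}, \cite[Chapter 6]{GT}).
\item[(F3)] If $F$ is smooth on a compact convex neighborhood of $0$ and
$F(0)=0$, then $\|F(y)\|_{H^s}\le C\|y\|_{H^s}$ for every integer $s\ge0$ and
every $y\in H^s$ with values in that neighborhood (Moser's inequality,
\cite[Chapter 13]{T}).
\end{itemize}

Section \ref{S2} proves Theorem \ref{T1} and Corollary \ref{C1}.
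Section \ref{S3}, which is independent of it, proves Theorem \ref{T2}.

\section{The stability analysis for cylindrical flows}\label{S2}

Write $I=[r_0,r_1]$ and $\ell=r_1-r_0$. In this section
$\nabla=(\p_r,\p_\theta)$. Constants $C$ depend only on the background and are
\emph{independent of $\ell$}, while constants $C_\ell$ may also depend on
$\ell$. Let $\|\cdot\|_s$ be the norm of $H^s=H^s(\T_{2\pi})$, and put
\[
\tn f_s=\operatorname*{ess\,sup}_{r\in I}\|f(r,\cdot)\|_s,\qquad
\X=\{f:\ \|f\|_\X:=\tn f_3+\tn{f_r}_2<\infty\}.
\]
Since $H^1\subset L^\infty$, the space $\X$ is stable under products and smooth
compositions, and $\|(f,f_\theta)\|_{W^{1,\infty}(\Omega)}\le C\|f\|_\X$.

\subsection{The symmetric hyperbolic form}

Let $U=(U_1,U_2)^T$ and $V=(U_1,U_2,P,S)^T$. For $\xi\in\mathbb R^2$, define
the symmetric matrix
\[
A(\xi)=\begin{pmatrix}
\rho\,(U\cdot\xi)\,\mathrm{Id}_2&\xi&0\\
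\xi^T&\dfrac{U\cdot\xi}{\rho c^2}&0\\
0&0&U\cdot\xi
\end{pmatrix}=\xi_1A_1+\xi_2A_2 .
\]
The first three equations of \eqref{EP} are equivalent to
\begin{equation}\label{euler}
A_1V_r+\frac1rA_2V_\theta=B:=
\frac1r\big(r\rho\Phi_r+\rho U_2^2,\ \rho\Phi_\theta-\rho U_1U_2,\ -U_1,\ 0\big)^T .
\end{equation}
If $U\cdot\xi>0$, the velocity and entropy blocks of $A(\xi)$ are positive
definite, and their Schur complement is
\[
\frac{(U\cdot\xi)^2-c^2|\xi|^2}{\rho c^2\,(U\cdot\xi)} .
\]
Taking $\xi=(1,0)^T$ shows that $A_1$ is invertible when $0<U_1<c$. Taking
$\xi=U$ shows that $A(U)$ is positive definite when $|U|>c$. Set
\begin{equation}\label{sym}
M=\frac1rA_1^{-1}A_2,\qquad \Sigma=A(U)=U_1A_1+U_2A_2 .
\end{equation}
Then $\Sigma M=r^{-1}(U_1A_2+U_2A_2A_1^{-1}A_2)$ is symmetric, so $\Sigma$ is a
symmetrizer.

Put $v=V-\bar V$, $\Psi=\Phi-\bar\Phi$ and
$\mathbf d=(U_{1,en},U_{2,en},K_{en},S_{en})-(U_{1,0},U_{2,0},K_0,S_0)$.
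By \eqref{rho}, prescribing $(U_1,U_2,K,S)$ at $r_0$ amounts to prescribing
$v(r_0)$ as a smooth function $\beta$ of $\mathbf d$ and $\Psi(r_0)$. With
$G=A_1^{-1}B-\bar V'$ and $R=\rho-\bar\rho$, Problem \ref{P1} becomes, near
the background,
\begin{gather}
v_r+M(r,v)v_\theta=G(r,v,\nabla\Psi),\qquad
v(r_0)=\beta(\mathbf d,\Psi(r_0)),\label{H}\\
\Delta\Psi=R(r,v)+b_0-b,\qquad \Psi_r(r_0)=E_{en}-E_0,\qquad
\Psi(r_1)=\Phi_{ex}-\bar\Phi(r_1).\label{E}
\end{gather}
Because the background is a solution, $G(r,0,0)=0$, $R(r,0)=0$ and
$\beta(0,0)=0$. By \eqref{bg}, we can fix $\eta\in(0,1]$, depending only on the
background, so that the following holds for $r\in[r_0,r_*]$ and
$|v|,|\mathbf d|,|\Psi|,|\nabla\Psi|\le\eta$. The functions
$M,\Sigma,G,R,\beta$ are smooth, $U_1<c<|U|$, and $\rho$, $U_1$ and the
eigenvalues of $\Sigma$ are at least $1/C$. We assume $\sigma_p\le\eta$.

\subsection{Estimates for the linear problems}

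The first lemma is the source of smallness. For $f\in L^2(\Omega)$, let
$\varphi=\mathcal Gf\in H^2(\Omega)$ solve
\[
\Delta\varphi=f,\qquad \varphi_r(r_0)=0,\qquad \varphi(r_1)=0 .
\]

\begin{lemma}\label{Lp}
For $s=0,1,2,3$ we have
$\tn{\mathcal Gf}_s+\tn{\nabla\mathcal Gf}_s\le C\ell\,\tn f_s$.
\end{lemma}

\begin{proof}
Since $\mathcal G$ commutes with $\p_\theta$, we may take $s=0$. Suppose first
that $f$ is smooth. With $t=\log r$, the equation is
$\varphi_{tt}+\varphi_{\theta\theta}=r^2f$. The product
$\varphi_t\varphi_{\theta\theta}$ vanishes on both boundary circles, so two
integrations by parts give
\[
\iint(\varphi_{tt}^2+2\varphi_{t\theta}^2+\varphi_{\theta\theta}^2)\de t\de\theta
=\iint r^4f^2\de t\de\theta .
\]
Each of $\varphi_t$, $\varphi_\theta$ and $\varphi$ vanishes at one end of the
$t$-interval, whose length is at most $\ell/r_0$. Integrating from that end
gives $\tn{(\varphi,\nabla\varphi)}_0\le C\ell^{1/2}\|f\|_{L^2(\Omega)}$. This
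extends to all $f\in L^2(\Omega)$ by density. Finally,
$\|f\|_{L^2(\Omega)}\le\ell^{1/2}\tn f_0$.
\end{proof}

The next lemma is the usual energy estimate. We include its proof to show that
the constants do not depend on $\ell$.

\begin{lemma}\label{Lh}
Let $\Sigma,M$ be matrix functions on $\overline\Omega$ such that $\Sigma$ and
$\Sigma M$ are symmetric, $\Sigma\ge\Lambda^{-1}\mathrm{Id}$ and
$\|(\Sigma,M)\|_{W^{1,\infty}}\le\Lambda$. Consider
\begin{equation}\label{lin}
w_r+Mw_\theta=f,\qquad w(r_0)=w_0 .
\end{equation}
\begin{itemize}
\item[\rm(i)] Every solution $w\in H^1(\Omega)$ satisfies, with $s=0$,
\begin{equation}\label{en}
\|w(r)\|_s\le C_\Lambda\Big(\|w_0\|_s+\int_{r_0}^r\|f(\tau)\|_s\de\tau\Big),
\qquad r\in I.
\end{equation}
\item[\rm(ii)] If also $\|(\Sigma,M)\|_\X\le\Lambda$, $w_0\in H^3$,
$f\in L^1(I;H^3)$ and $\tn f_2<\infty$, then there is a solution $w\in\X$. It
satisfies \eqref{en} with $s=3$, and
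$\tn{w_r}_2\le C_\Lambda(\tn w_3+\tn f_2)$.
\end{itemize}
Here $C_\Lambda$ depends only on $\Lambda$ and $r_*-r_0$.
\end{lemma}

\begin{proof}
Part (i) follows from Gronwall's inequality and the identity
\[
\frac{\mathrm d}{\mathrm dr}\int\Sigma w\cdot w\de\theta
=\int\Big(\big(\Sigma_r+(\Sigma M)_\theta\big)w\cdot w
+2\Sigma f\cdot w\Big)\de\theta .
\]
For (ii), suppose first that the coefficients and data are smooth, so that (F1)
gives a smooth solution. For $j\le3$, the function $\p_\theta^jw$ solves
\eqref{lin} with source $\p_\theta^jf-[\p_\theta^j,M]w_\theta$. By Leibniz'
rule, $\|[\p_\theta^j,M]w_\theta\|_0\le C\|M\|_3\|w\|_3$. Thus (i) and
Gronwall's inequality give \eqref{en} with $s=3$, and the equation gives the
bound for $w_r$.

In general, reflect $\Sigma$, $\Sigma M$ and $f$ evenly across $r=r_0,r_1$, and
mollify them and $w_0$. The pairs $\Sigma_\varepsilon$,
$M_\varepsilon=\Sigma_\varepsilon^{-1}(\Sigma M)_\varepsilon$ satisfy the
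hypotheses with a constant depending only on $\Lambda$, and they converge
uniformly. The corresponding solutions are bounded in $\X$. A subsequence
converges uniformly and weakly-$*$ to a solution with the stated bounds.
\end{proof}

The last lemma recovers the radial derivatives from the equation.

\begin{lemma}\label{Lr}
Let $F(r,y)$ be smooth on $I\times Q$, where $Q$ is a compact convex
neighborhood of $0$, and let $F(r,0)=0$. Suppose that
$\kappa=\|w\|_\X+\|h\|_{H^2(\Omega)}\le\Lambda$, that $y=(w,w_\theta,h)$ takes
values in $Q$, and that $w_r=F(r,y)$. Then $\|w\|_{H^3(\Omega)}\le C'\kappa$,
where $C'$ depends only on $F$, $\Lambda$ and $\Omega$.
\end{lemma}

\begin{proof}
Only $w_{rr}$, $w_{rr\theta}$ and $w_{rrr}$ have to be estimated. We have
$\|y\|_{W^{1,4}(\Omega)}\le C'\kappa$, which bounds $w_{rr}=F_r+F_yy_r$. If
$\p\in\{\p_\theta,\p_r\}$ and $\p y_r\in L^2(\Omega)$, the chain rule gives
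\[
|\p w_{rr}|\le C'\big(|\p y_r|+|y|+|\nabla y|+|\nabla y|^2\big).
\]
Since $y_{r\theta}=(w_{r\theta},w_{r\theta\theta},h_{r\theta})$ is bounded in
$L^2(\Omega)$ by $C'\kappa$, so is $w_{rr\theta}$. Then the same holds for
$y_{rr}=(w_{rr},w_{rr\theta},h_{rr})$, and hence for $w_{rrr}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\step{Step 1. The iteration and its two estimates.}
Let $\Psi^0$ solve \eqref{E} with $R$ replaced by $0$. By (F2),
$\|\Psi^0\|_{H^4(\Omega)}\le C_\ell\sigma_p$. Since
$H^{k+1}(\Omega)\subset H^1(I;H^k)\subset C(I;H^k)$, it follows that
\begin{equation}\label{lift}
\tn{\Psi^0}_3+\tn{\nabla\Psi^0}_2+\int_I\|\nabla\Psi^0\|_3\de r
\le C_\ell\sigma_p .
\end{equation}
For a given $v$ with $|v|\le\eta$, the solution of \eqref{E} is
\[
\Psi[v]=\Psi^0+\mathcal G\big(R(r,v)\big).
\]
Call $v$ \emph{admissible} if it is Lipschitz and $|v|$, $|\nabla v|$,
$|\Psi[v]|$, $|\nabla\Psi[v]|$ are all at most $\eta$. For admissible $v$,
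consider the linear Cauchy problem
\begin{equation}\label{it}
w_r+M(r,v)w_\theta=G(r,v,\nabla\Psi[v]),\qquad
w(r_0)=\beta(\mathbf d,\Psi[v](r_0)).
\end{equation}

Suppose that $v$ is admissible and $\|v\|_\X\le1$. By (F3), Lemma \ref{Lp} and
\eqref{lift}, the data in \eqref{it} satisfy
\begin{align*}
\|w(r_0)\|_3+\int_I\|G\|_3\de r
&\le C\Big(\|\mathbf d\|_3+\tn{\Psi[v]}_3
+\int_I\|(v,\nabla\Psi[v])\|_3\de r\Big)\\
&\le C\ell\,\tn v_3+C_\ell\sigma_p ,
\end{align*}
and likewise $\tn G_2\le C\tn v_3+C_\ell\sigma_p$. Lemma \ref{Lh} applies to
$\Sigma(r,v)$ and $M(r,v)$ with $\Lambda$ independent of $\ell$. Hence
\eqref{it} has a unique solution $w=\mathcal Tv\in\X$, and
\begin{equation}\label{high}
\tn w_3\le C_1\ell\,\tn v_3+C_2\sigma_p,\qquad
\tn{w_r}_2\le C_2(\tn v_3+\sigma_p).
\end{equation}
Here $C_1$ is independent of $\ell$, while $C_2$ may depend on $\ell$.

Next let $v,\tilde v$ be any admissible functions. Let $w,\tilde w$ be
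Lipschitz solutions of the corresponding problems \eqref{it}, with
$|\tilde w_\theta|\le\eta$. Put
$\varphi=\Psi[v]-\Psi[\tilde v]=\mathcal G(R(r,v)-R(r,\tilde v))$. Subtracting
the two problems gives
\[
\big|(\p_r+M(r,v)\p_\theta)(w-\tilde w)\big|
\le C(|v-\tilde v|+|\nabla\varphi|),\qquad
|(w-\tilde w)(r_0)|\le C|\varphi(r_0)| .
\]
By Lemma \ref{Lp} and Lemma \ref{Lh}(i), after enlarging $C_1$ independently of
$\ell$,
\begin{equation}\label{low}
\tn{w-\tilde w}_0\le C_1\ell\,\tn{v-\tilde v}_0 .
\end{equation}

\step{Step 2. Existence and uniqueness.}
Set $\bar r_1=\min\{r_*,\,r_0+1/(2C_1)\}$ and fix $r_1\in(r_0,\bar r_1)$, so
that $C_1\ell\le\frac12$. Let
\[
\mathcal J=\big\{v\in\X:\ \tn v_3\le2C_2\sigma_p,\ \
\tn{v_r}_2\le C_2(2C_2+1)\sigma_p\big\}.
\]
By weak-$*$ compactness, $\mathcal J$ is complete for the distance
$\tn{v-\tilde v}_0$. By Lemma \ref{Lp} and \eqref{lift}, if $\sigma_p$ is small
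in terms of the background and $r_1$, then every $v\in\mathcal J$ is admissible
and has $\|v\|_\X\le1$. Thus $\mathcal T$ maps $\mathcal J$ into itself by
\eqref{high}, and it is a contraction by \eqref{low}. Its fixed point $v$,
together with $\Psi=\Psi[v]$, solves \eqref{H}--\eqref{E}, and
$\|v\|_\X\le C_\ell\sigma_p$. By the choice of $\eta$, this is a solution of
Problem \ref{P1}.

Conversely, consider a solution in
$C^1(\overline\Omega)^4\times C^2(\overline\Omega)$ within $C^1$ distance
$\eta_1$ of the background. If $\eta_1$ is small in terms of the background,
then $\Psi=\Psi[v]$, the function $v$ is admissible, and \eqref{it} holds with
$w=v$. By \eqref{low}, there is at most one such solution.

\step{Step 3. The estimate \eqref{est1}.}
Since $\|v\|_{H^1(\Omega)}\le C_\ell\sigma_p$, (F2) applied to \eqref{E} gives
$\|\Psi\|_{H^3(\Omega)}\le C_\ell\sigma_p$. Lemma \ref{Lr}, applied to
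\eqref{H} with $h=\nabla\Psi$, gives $\|v\|_{H^3(\Omega)}\le C_\ell\sigma_p$.
A second use of (F2) gives $\|\Psi\|_{H^4(\Omega)}\le C_\ell\sigma_p$.

\step{Step 4. The estimate \eqref{est2}.}
Let $N$ be $K-K_0$ or $S-S_0$. By Step 3, $N\in H^3(\Omega)$. The functions
$a=U_2/(rU_1)$ and $m=r\rho U_1\ge1/C$ are bounded by $C_\ell$ in
$\X\cap H^3(\Omega)$. The transport and continuity equations are
\[
N_r+aN_\theta=0,\qquad m_r+(am)_\theta=0 .
\]
Differentiating the first in $\theta$ shows that $N_\theta$ obeys the same
conservation law as $m$. Therefore $q=N_\theta/m\in H^2(\Omega)$ satisfies
\[
q_r+aq_\theta=0,\qquad \|q(r_0)\|_3\le C_\ell\,\omega_2 .
\]
Apply Lemma \ref{Lh} with $\Sigma=1$ and $M=a$. By (i), $q$ is the solution
given by (ii), so $\|q\|_\X\le C_\ell\omega_2$. If $q\ne0$, apply Lemma
\ref{Lr} to $q/\|q\|_\X$ with $h=a$. This gives
$\|q\|_{H^3(\Omega)}\le C_\ell\omega_2$. Since $\nabla N=(-amq,\,mq)$ and
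$H^3(\Omega)$ is an algebra, $\|\nabla N\|_{H^3(\Omega)}\le C_\ell\omega_2$.
Also $\tn N_0\le C_\ell\omega_2$ by Lemma \ref{Lh}(i). This proves
\eqref{est2}.

Finally, decrease $\sigma_1^*$ so that \eqref{est1} and \eqref{est2} force the
$C^1$ distance from the background to be at most $\eta_1$. Step 2 then gives
both uniqueness assertions. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Here $\omega_2=0$, so $(K,S)\equiv(K_0,S_0)$ by \eqref{est2}. For a cylindrical
flow with $U_1>0$ and constant $K$ and $S$, relation \eqref{crocco} is
equivalent to $\operatorname{curl}\mathbf u=0$. For such flows \eqref{EP} and
\eqref{pot} are therefore equivalent, and Theorem \ref{T1} gives both existence
and uniqueness.
\end{proof}

\section{The stability analysis for axisymmetric flows}\label{S3}

In this section, constants depend on the background, $r_1$ and $\alpha$. Put
\[
W=(U_1,U_3,\Phi),\qquad N=(rU_2,K,S),\qquad
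N_{en}=(r_0U_{2,en},K_{en},S_{en}).
\]
The background values are $\bar W=(\bar U_1,0,\bar\Phi)$ and the constant
$\bar N=(r_0U_{2,0},K_0,S_0)$. By \eqref{rho}, $\rho$ and $\Theta$ are smooth
functions of $(r,W,N)$. When $U_1>0$, the vectors $\mathbf u$,
$\mathbf e_\theta$, $\mathbf e_z$ form a basis. Taking their scalar products
with \eqref{crocco} shows that \eqref{EP} is equivalent to
\begin{equation}\label{tr}
N_r+aN_z=0,\qquad a=U_3/U_1,
\end{equation}
together with
\begin{equation}\label{ell}
\begin{cases}
\mathcal E_1:=\p_r(r\rho U_1)+\p_z(r\rho U_3)=0,\\
\mathcal E_2:=\p_rU_3-\p_zU_1-U_1^{-1}(U_2\p_zU_2+\Theta\,\p_zS-\p_zK)=0,\\
\mathcal E_3:=\Delta\Phi-\rho=-b .
\end{cases}
\end{equation}

Extend $U_{3,en}$ oddly across $z=\pm1$, and extend $b$ and the other data
evenly. The extensions have period $4$, and by \eqref{cd} they keep their
H\"older regularity, with comparable norms. We first solve the problem on the
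smooth domain $\mathcal D=(r_0,r_1)\times\T_4$. For $k=1,2$, let
\begin{gather*}
X_k=C^{k,\alpha}(\overline{\mathcal D})^2\times
C^{2,\alpha}(\overline{\mathcal D}),\qquad
Y_k=C^{k,\alpha}(\overline{\mathcal D})^3,\\
Z_k=C^{k-1,\alpha}(\overline{\mathcal D})^2\times
C^{0,\alpha}(\overline{\mathcal D})\times
C^{k,\alpha}(\T_4)^2\times C^{2,\alpha}(\T_4)^2 .
\end{gather*}
For both values of $k$, the map
\[
\mathcal E(W,N)=\big(\mathcal E_1,\mathcal E_2,\mathcal E_3,\
U_3(r_0),\ U_1(r_1),\ \Phi(r_0),\ \Phi(r_1)\big)
\]
is smooth from a neighborhood of $(\bar W,\bar N)$ in $X_k\times Y_k$ to $Z_k$.
Indeed, it is built from derivatives, traces, products and compositions with
fixed smooth functions. The periodic problem consists of \eqref{tr}, the
condition $N(r_0)=N_{en}$, and
\[
\mathcal E(W,N)=g:=(0,0,-b,U_{3,en},U_{1,ex},\Phi_{en},\Phi_{ex}).
\]
Note that $\|g-\mathcal E(\bar W,\bar N)\|_{Z_2}\le C\sigma_v$.

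\subsection{The linearized problem}

\begin{lemma}\label{La}
For $k=1,2$, the derivative $D_W\mathcal E(\bar W,\bar N):X_k\to Z_k$ is an
isomorphism.
\end{lemma}

\begin{proof}
By \eqref{rho}, a variation $(u,w,\Psi)$ of $W$ changes $\rho$ to first order
by $\bar\rho\,\bar c^{-2}(\Psi-\bar U_1u)$. Put
\[
d_1=\bar\rho\Big(1-\frac{\bar U_1^2}{\bar c^2}\Big),\qquad d_2=\bar\rho,\qquad
d_3=\frac{\bar\rho\bar U_1}{\bar c^2},\qquad d_4=\frac{\bar\rho}{\bar c^2}.
\]
These are positive by \eqref{bg}. The derivative is $L_1$, where for
$t\in\{0,1\}$
\begin{align*}
L_t(u,w,\Psi)=\big(&\p_r(rd_1u+rd_3\Psi)+rd_2w_z,\ \ w_r-u_z,\ \
\Delta\Psi+t(d_3u-d_4\Psi),\\
&w(r_0),\ u(r_1),\ \Psi(r_0),\ \Psi(r_1)\big).
\end{align*}

Both operators are injective. If $L_t(u,w,\Psi)=0$, then
$\phi=\int_{r_0}^ru(\tau,z)\de\tau$ satisfies $(\phi_r,\phi_z)=(u,w)$ and
$\phi(r_0)=0$. Multiply the first equation by $\phi$ and the third by $r\Psi$,
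and integrate by parts. The boundary terms vanish, and
\[
\iint_{\mathcal D}r\big(d_1u^2+d_2w^2+d_3u\Psi\big)=0,\qquad
\iint_{\mathcal D}r\big(\Psi_r^2+\Psi_z^2+td_4\Psi^2-td_3u\Psi\big)=0 .
\]
Adding $t$ times the first identity to the second gives $\Psi=0$. The first
then gives $u=w=0$.

The operator $L_0$ is onto. Given $(f_1,\dots,f_7)\in Z_k$, use (F2) to solve
three scalar problems in turn:
\begin{gather*}
\Delta\Psi=f_3,\qquad \Psi(r_0)=f_6,\qquad \Psi(r_1)=f_7;\\
\chi_{rr}+\chi_{zz}=f_2,\qquad \chi_r(r_0)=f_4,\qquad \chi(r_1)=0;\\
\p_r(rd_1\phi_r)+rd_2\phi_{zz}=f_1+\p_r(rd_1\chi_z-rd_3\Psi)-rd_2\chi_{rz},
\quad \phi(r_0)=0,\quad \phi_r(r_1)=f_5 .
\end{gather*}
Then $\Psi\in C^{2,\alpha}$ and $\chi,\phi\in C^{k+1,\alpha}$, and
$(\phi_r-\chi_z,\ \phi_z+\chi_r,\ \Psi)\in X_k$ is a preimage.

Thus $L_0$ is an isomorphism. The difference $L_1-L_0$ is compact, because
$C^{1,\alpha}$ embeds compactly in $C^{0,\alpha}$. Since $L_1$ is injective,
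the Fredholm alternative shows that it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\step{Step 1. The elliptic equations.}
By Lemma \ref{La} and the inverse function theorem, the map
$(W,N)\mapsto(\mathcal E(W,N),N)$ is a local diffeomorphism
$X_k\times Y_k\to Z_k\times Y_k$ at the background. Take $k=2$. If
$\|N-\bar N\|_{Y_2}+\sigma_v$ is small, we obtain a solution $W=W[N]$ of
$\mathcal E(W,N)=g$ with
\begin{equation}\label{a1}
\|W[N]-\bar W\|_{X_2}\le C\big(\|N-\bar N\|_{Y_2}+\sigma_v\big).
\end{equation}
Take $k=1$. Since the local inverse is Lipschitz, any two pairs in a fixed
neighborhood of the background with
$\mathcal E(W,N)=\mathcal E(\tilde W,\tilde N)$ satisfy
\begin{equation}\label{a2}
\|W-\tilde W\|_{X_1}\le C\|N-\tilde N\|_{Y_1}.
\end{equation}

\step{Step 2. The transport equations.}
Let $W$ lie in a fixed small ball about $\bar W$ in $X_2$. Then $a$ is bounded
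in $C^{2,\alpha}$. So is $\lambda(\tau;r,z)-z$, where the characteristics are
defined by $\p_\tau\lambda=a(\tau,\lambda)$ and $\lambda(r;r,z)=z$. The
solution of $n_r+an_z=f$, $n(r_0)=n_0$ is
\[
n(r,z)=n_0(\lambda(r_0;r,z))+\int_{r_0}^rf(\tau,\lambda(\tau;r,z))\de\tau .
\]
Hence $\|n\|_{C^{k,\alpha}}\le C(\|n_0\|_{C^{k,\alpha}}+\|f\|_{C^{k,\alpha}})$
for $k=1,2$. Let $N[W]$ solve \eqref{tr} with data $N_{en}$. Apply this bound
with $k=2$ to $N[W]-\bar N$. Then apply it with $k=1$ to $N[W]-N[\tilde W]$,
which has zero data and source $(\tilde a-a)\p_zN[\tilde W]$. We obtain
\begin{equation}\label{a3}
\|N[W]-\bar N\|_{Y_2}\le C_3\sigma_v,\qquad
\|N[W]-N[\tilde W]\|_{Y_1}\le C\sigma_v\|W-\tilde W\|_{X_1}.
\end{equation}

\step{Step 3. The fixed point.}
The ball $\{\|N-\bar N\|_{Y_2}\le C_3\sigma_v\}$ is complete for the $Y_1$
distance. For small $\sigma_v$, \eqref{a1}--\eqref{a3} show that
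$N\mapsto N[W[N]]$ is a contraction of this ball into itself. Its fixed point
gives a solution of the periodic problem that satisfies \eqref{est3}. By
\eqref{bg}, this solution has $\rho>0$, $U_1>0$ and $|\mathbf u|>c$. By
\eqref{a2} and \eqref{a3}, it is the only periodic solution in a
$C^{2,\alpha}$ ball about the background whose radius does not depend on
$\sigma_v$.

\step{Step 4. The walls.}
The periodic problem and that ball are invariant under $z\mapsto2-z$,
$U_3\mapsto-U_3$. By uniqueness, $U_3$ is odd and the other unknowns are even
about $z=1$, and by periodicity also about $z=-1$. This gives \eqref{cs}, so
the restriction to $\mathcal N$ solves Problem \ref{P2}.

For uniqueness, it suffices to show that every $C^{2,\alpha}$ solution of
Problem \ref{P2} satisfies \eqref{cs}. A solution obeying \eqref{est3} then
reflects to a $C^{2,\alpha}$ periodic solution, which for small $\sigma_v$ lies
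in the ball of Step 3. On the walls we have $a=0$, so differentiating
\eqref{tr} in $z$ gives $\p_rN_z+a_zN_z=0$ there. By \eqref{cd},
$N_z(r_0,\pm1)=0$, and hence $N_z=0$ on the walls. The equation
$\mathcal E_2=0$ now gives $\p_zU_1=0$ on the walls, and \eqref{rho} gives
$\p_z\rho=0$ there. Finally, on the walls $\p_z\mathcal E_1=0$ reduces to
$r\rho\,\p_z^2U_3=0$. This proves \eqref{cs}, and with it the theorem. \qed

\begin{thebibliography}{99}

\bibitem{BDXX} M. Bae, B. Duan, J. Xiao and C. Xie, Structural stability of
supersonic solutions to the Euler--Poisson system, \emph{Arch. Ration. Mech.
Anal.} 239 (2021), 679--731; arXiv:1602.01892.

\bibitem{BDX} M. Bae, B. Duan and C. Xie, Subsonic flow for the
multidimensional Euler--Poisson system, \emph{Arch. Ration. Mech. Anal.} 220
(2016), 155--191.

\bibitem{BP} M. Bae and H. Park, Supersonic flows of the Euler--Poisson system
in three-dimensional cylinders, arXiv:2302.03308.

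\bibitem{BW} M. Bae and S. Weng, 3-D axisymmetric subsonic flows with nonzero
swirl for the compressible Euler--Poisson system, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 161--186.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock
Waves}, Interscience, New York, 1948.

\bibitem{F} K. O. Friedrichs, Symmetric hyperbolic linear differential
equations, \emph{Comm. Pure Appl. Math.} 7 (1954), 345--392.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{K} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic
systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value
Problems and Applications}, Vol. I, Springer, Berlin, 1972.

\bibitem{M} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation
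Laws in Several Space Variables}, Springer, New York, 1984.

\bibitem{T} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear
Equations}, 2nd ed., Springer, New York, 2011.

\bibitem{WZ} C. Wang and Z. Zhang, Structural stability of supersonic spiral
flows with large angular velocity for the Euler--Poisson system,
arXiv:2505.12195.

\bibitem{W} S. Weng, A deformation-curl-Poisson decomposition to the three
dimensional steady Euler--Poisson system with applications, \emph{J.
Differential Equations} 267 (2019), 6574--6603.

\bibitem{WXY} S. Weng, Z. Xin and H. Yuan, On some smooth symmetric transonic
flows with nonzero angular velocity and vorticity, arXiv:2101.00450.

\bibitem{WY} S. Weng and W. Yang, Three-dimensional smooth transonic spiral
flows with nontrivial vorticity in annular cylinders, arXiv:2612.12721.

\bibitem{WYZ} S. Weng, W. Yang and N. Zhang, Smooth subsonic and transonic
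flows with nonzero angular velocity and vorticity to steady Euler--Poisson
system in a concentric cylinder, arXiv:2308.10520.

\bibitem{XZ} Y. Xing and Z. Zhang, Supersonic Euler--Poisson flows with nonzero
vorticity in convergent nozzles, arXiv:2507.03896.

\end{thebibliography}
\end{document}
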